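\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cQ}{{\cal Q}}
\begin{document}
\title{How much energy can a physical object absorb from the blue sheet
inside a black hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An object approaching the Cauchy horizon of a black hole meets an infinite
amount of electromagnetic energy per unit area. The energy it absorbs is
known to be finite for a harmonic oscillator and, in perturbation theory,
for a few-level atom. We prove non-perturbative bounds that do not depend
on a model of the internal forces. They apply to extended relativistic
bodies in curved spacetime that obey a dominant energy condition, and to
interacting quantum many-body systems. The field enters only through
$I=\int|E|\,d\tau$, which is finite for the radiation left by
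gravitational collapse, and the condition $I<\infty$ cannot be dropped.
For non-relativistic quantum matter initially in equilibrium, in the dipole
approximation, the absorbed energy is at most $\frac12I^2\sum e^2/m$, and
every such body attains this value in the limit of late infall.
\end{abstract}

The Reissner-Nordstr\"om and Kerr black holes both contain a Cauchy
horizon, at which ingoing radiation is blue-shifted without limit
\cite{penrose}. An object that approaches this ``blue sheet'' meets
divergent tidal forces and a divergent electromagnetic energy flux. The
latter was at first taken to imply that the object absorbs an infinite
amount of energy \cite{gursel}.

The tidal problem is by now fairly well understood. Ori found that the
total deformation is finite \cite{ori}, and weak null singularities of this
type have since been constructed rigorously \cite{luk,kerr}. Smooth
solutions for a self-gravitating fluid \cite{song} and for a collisionless
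gas \cite{ssw} stay bounded up to such a singularity. In spherical symmetry
so does test dust, whereas a stiff fluid does not \cite{mancheva}. All
these results concern neutral matter.

Less is known about the electromagnetic problem. Burko and Ori
\cite{bo,burko98} showed that the absorbed energy is finite, and small for
late infall, for two absorbers in a locally flat frame. One is a
non-relativistic linear oscillator. The other is a quantum system with two
(or several) levels, treated in first-order perturbation theory. They
expected the conclusion to survive for realistic matter, at higher orders,
and in the presence of the metric perturbations, but left this open. Later
studies of quantum effects, either with a Planckian cutoff \cite{burko97}
or in two dimensions \cite{jl}, are also perturbative.

In this letter we bound the absorbed energy without solving any equation of
motion. Apart from the initial energy, the classical bound involves only
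two numbers that describe the constituents of the object,
\[
S=\sum_j\frac{e_j^2}{m_j},\qquad k=\max_j\frac{|e_j|}{m_j}.
\]
It allows fields of any strength, relativistic motion, collisions, shocks
and the object's own electromagnetic field. With one further condition on
the stresses it holds also when the metric has a weak null singularity. We
then prove the quantum analogue, and show that the value found in \cite{bo}
for the oscillator is universal. We set $c=\hbar=1$ and use the signature
$(-+++)$.

Our input on the radiation is the same as in \cite{bo}. Let the object
cross the event horizon of a Reissner-Nordstr\"om black hole at a late
advanced time $v_0$. Let it reach the Cauchy horizon $r=r_-$ at proper time
$\tau=0$ and retarded time $u_0=-v_0+{\rm const}$. The divergent part of
the $l$-pole tail of the collapse is then an ingoing transverse wave of
fixed polarization and sign, with
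\begin{equation}
|E|\approx\frac{|C'|}{\kappa_-|\tau|\,L^{2l+3}},\qquad
L=\tfrac12\kappa_-|u_0|-\ln|\kappa_-\tau|-\ln|\dot r| .
\label{field}
\end{equation}
Here $\kappa_-=(r_+-r_-)/r_-^2$, $\dot r$ is evaluated at $r_-$, and $C'$
is proportional to the amplitude of the tail. The integral of $E^2$
diverges at $\tau=0$, but
\begin{equation}
\int_\tau^0|E|\,d\tau'\approx\frac{|C'|}{(2l+2)\kappa_-}\,L(\tau)^{-(2l+2)}
\label{impulse}
\end{equation}
is finite. For Kerr, perturbation theory likewise gives $|\tau|^{-1}$ times
an inverse power of the logarithm, modulated by oscillations \cite{ori99}.
Our upper bounds use only the integrability of $|E|$.

We begin with classical matter, and first describe the geometry. Let $s$ be
a function that is negative before the Cauchy horizon and vanishes on it,
with $-\nabla s$ non-zero, future directed and causal. For
Reissner-Nordstr\"om or Kerr one may take $s=r_--r$. Let $t$ be the proper
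time of a family of freely falling observers with four-velocity
$X=-\nabla t$. Their rate of strain $K_{\mu\nu}=\nabla_\mu X_\nu$ is
symmetric and orthogonal to $X$. We write $\|K\|$ for the sum of the
absolute values of its eigenvalues. Put
\[
\dot s=X\cdot\nabla s,\qquad n=-\nabla s/\dot s=X+\nu ,
\]
so that $\nu\cdot X=0$ and $|\nu|\le1$. We call a vector \emph{transverse}
if it is orthogonal to both $X$ and $\nu$.

We work in a region $\cD$ in which $s_0\le s<0$ and $t_0\le t\le t_1$. Its
past boundary $\Sigma$ and its future boundary are piecewise spacelike or
null, and the latter includes a piece of the Cauchy horizon. For each
$\sigma<0$, the part $\cD_\sigma$ in which $s\le\sigma$ is taken to be
compact. Let $F$ be the incident field, and let $E_\mu=F_{\mu\nu}X^\nu$. We
make three assumptions.

(i) The rate of strain is bounded, $\|K\|\le K_1$. We put
$\Gamma=2K_1(t_1-t_0)$.

(ii) Within the object $E=E_\perp+E_{\rm reg}$, where $E_\perp$ is
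transverse, $|E_\perp|\le\dot s\,\lambda(s)$ and $|E_{\rm reg}|\le E_1$.
The function $\lambda$ is continuous for $s<0$, and
\[
I=\int_{s_0}^0\lambda(s)\,ds+E_1(t_1-t_0)<\infty .
\]

(iii) The object consists of massive species with charge-to-mass ratios
$q_i$, where $|q_i|\le k$. At each point, $d\mu_i(U)$ is the distribution
of the proper mass density of species $i$ over four-velocities $U$. Each
mass current $N_i=\int U\,d\mu_i$ is conserved, and the electric current is
$J=\sum_iq_iN_i$. The stress-energy tensor obeys
\begin{equation}
T^{\mu\nu}=\sum_i\int U^\mu U^\nu d\mu_i+T'^{\mu\nu},\qquad
\nabla_\mu T^{\mu\nu}=F^{\nu\lambda}J_\lambda ,
\label{matter}
\end{equation}
where $T'$ satisfies the dominant energy condition.

Assumption (i) can be met near any point of the Reissner-Nordstr\"om or
Kerr Cauchy horizon, because these metrics extend smoothly across it. We
shall relax it below. Assumption (ii) holds for the tails described above.

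In (iii), $T'$ contains everything except the rest mass and motion of the
constituents: heat, elastic stresses, binding fields, and the Maxwell
stress-energy of the field generated by $J$. (Radiation that the object
emitted long before, and that has joined the blue sheet, is counted in
$F$.) Thus (iii) covers a plasma with its self-consistent field, with or
without collisions. It also covers charged fluids and solids, with
arbitrary friction between them, whose stresses do not exceed their
internal energy density. For a solid one arranges this by counting part of
the rest mass as internal energy. The conservation laws will be used only
through Gauss's theorem, so shocks and free surfaces are allowed.

The energy in excess of rest mass is carried by the current $Z$, and we
shall also need a conserved current $Y$:
\begin{equation}
Z^\mu=-T^{\mu\nu}X_\nu-\sum_iN_i^\mu
=\sum_i\int(\gamma-1)U^\mu d\mu_i-T'^{\mu\nu}X_\nu ,\qquad
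Y=\sum_i\frac{q_i^2}{k^2}N_i ,
\label{currents}
\end{equation}
where $\gamma=-U\cdot X$. Both currents are future directed and causal. The
flux of $Y$ through $\Sigma$ is $S/k^2$, and we denote that of $Z$ by
$\cE_0$. We take both to be finite. Let $\cE(\sigma)$ be the flux of $Z$
through the future boundary of $\cD_\sigma$. It comprises the kinetic,
internal and field energy of the object at $s=\sigma$, together with any
such energy that has already left $\cD$.

Our first result is the following. \emph{Assume} (i)--(iii), \emph{and
define $\theta_0\ge0$ by $\cE_0=(S/k^2)(\cosh\theta_0-1)$. Then for all
$\sigma<0$}
\begin{equation}
\cE(\sigma)\le e^\Gamma\,\frac{S}{k^2}\,\big[\cosh(\theta_0+kI)-1\big],
\label{energy}
\end{equation}
\emph{and the work done by the incident field up to the Cauchy horizon,
counted in absolute value, satisfies}
\begin{equation}
W\equiv\int_\cD|E\cdot J|\,d{\rm vol}\le
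e^\Gamma\,\frac{S}{k^2}\,\big[\cosh(\theta_0+kI)-\cosh\theta_0\big].
\label{work}
\end{equation}

The proof is an energy estimate of the standard type \cite{he}, with the
wave fronts playing the role of time slices. That null slices are well
suited to matter slower than light was exploited in \cite{song}. What we
need in addition is that the \emph{transverse} electric current is
controlled by the energy flux through a wave front, even though the energy
density is not.

For a future causal vector $n'$ write $Z_{n'}=-Z\cdot n'\ge0$,
$Y_{n'}=-Y\cdot n'\ge0$, and
\[
D(n')=\big[Z_{n'}(Z_{n'}+2Y_{n'})\big]^{1/2}.
\]
This function is homogeneous of degree one. By the Schwarz inequality,
$D(n')+D(n'')\le D(n'+n'')$.

In the rest frame of $X$, choose the $z$ axis along $\nu$. For a
four-velocity $U$ put $y=-U\cdot n$ and $y_0=\gamma-|U_z|$, so that
$0<y_0\le y$. The normalization of $U$ gives
$U_\perp^2=2\gamma y_0-y_0^2-1$, which can be written in two ways:
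\begin{equation}
U_\perp^2=(\gamma^2-1)y_0^2-(\gamma y_0-1)^2=2(\gamma-1)y_0-(y_0-1)^2 .
\label{kin}
\end{equation}
Let $\epsilon$ be a transverse unit vector. The first form of (\ref{kin})
and the Schwarz inequality give
\[
|J\cdot\epsilon|\le\sum_i|q_i|\int\!\sqrt{\gamma^2-1}\;y\,d\mu_i
\le\Big[\sum_i\int(\gamma-1)y\,d\mu_i\Big]^{1/2}
\Big[\sum_iq_i^2\int(\gamma+1)y\,d\mu_i\Big]^{1/2}.
\]
Since $T'(X,n)\ge0$, the first bracket is at most $Z_n$ and the second is
at most $k^2(Z_n+2Y_n)$. Hence
\begin{equation}
|J\cdot\epsilon|\le kD(n).
\label{key}
\end{equation}
The same argument with $\nu=0$ gives $|J\cdot\epsilon|\le kD(X)$ for every
unit vector $\epsilon$ orthogonal to $X$. For such a vector we also have
$(U\cdot\epsilon)^2\le2\gamma(\gamma-1)$ and
$|T'(\epsilon,\epsilon)|\le T'(X,X)$. Therefore
$|T(\epsilon,\epsilon)|\le2Z_X$, and
\begin{equation}
|T^{\mu\nu}K_{\mu\nu}|\le2K_1Z_X .
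\label{tidal}
\end{equation}

Now define two functions on $\cD$,
\[
\theta=\theta_0+k\int_{s_0}^s\lambda\,ds'+kE_1(t-t_0),\qquad
w=e^{-2K_1(t-t_0)} .
\]
They satisfy $\theta_0\le\theta\le\theta_1\equiv\theta_0+kI$ and
$e^{-\Gamma}\le w\le1$. Since
$-\nabla\theta=k\dot s\lambda\,n+kE_1X$, assumption (ii) and the bounds on
$J$ imply $|E\cdot J|\le D(-\nabla\theta)$. From (\ref{matter}) and
(\ref{currents}),
\[
\nabla\cdot Z=E\cdot J-T^{\mu\nu}K_{\mu\nu}.
\]
By (\ref{tidal}), the last term is compensated by the derivative of $w$.
Put $A=wZ\cdot\nabla\theta\ge0$ and $B=Y\cdot\nabla\theta\ge0$. Using
$w\le1$, we obtain
\begin{equation}
\nabla\cdot(wZ)\le w|E\cdot J|\le\sqrt{A(A+2B)}
\le A\coth\theta+B\tanh\frac\theta2 .
\label{chain}
\end{equation}
The last step holds because the difference of the squares of its two sides
is $[A/\sinh\theta-B\tanh(\theta/2)]^2$. We have assumed here that
$\theta_0>0$. The case $\theta_0=0$ follows as a limit, since $\cE_0$ will
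be used only as an upper bound on the incoming flux.

Next, let
\[
f(\theta)=\frac{\sinh\theta_1}{\sinh\theta}\ge1,\qquad
h(\theta)=\sinh\theta_1\Big(\tanh\frac{\theta_1}2-\tanh\frac\theta2\Big)
\ge0 .
\]
These functions obey $f'=-f\coth\theta$ and $h'=-f\tanh(\theta/2)$. For
$\xi=0$ or $1$, the current $R=(f-\xi)wZ+hY$ is future directed and causal.
By (\ref{chain}) and $\nabla\cdot Y=0$,
\[
\nabla\cdot R=(f-\xi)\nabla\cdot(wZ)
-f\Big(A\coth\theta+B\tanh\frac\theta2\Big)\le-\xi\,w|E\cdot J| .
\]
Both $f$ and $h$ are decreasing, so the flux of $R$ into $\cD_\sigma$ is at
most
\[
\big[f(\theta_0)-\xi\big]\cE_0+h(\theta_0)\frac S{k^2}
=\frac S{k^2}(\cosh\theta_1-1)-\xi\,\cE_0 .
\]
We now apply Gauss's theorem to $\cD_\sigma$. For $\xi=0$ the outgoing flux
is at least $e^{-\Gamma}\cE(\sigma)$, which proves (\ref{energy}). For
$\xi=1$ we discard the outgoing flux, which is non-negative, and let
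$\sigma\to0$. This proves (\ref{work}).

For $\theta_1\ll1$ the right-hand side of (\ref{work}) reduces to
\[
e^\Gamma\Big(\sqrt{2S\cE_0}\;I+\tfrac12SI^2\Big).
\]
Delaying the infall moves $\cD$ by an isometry, and so leaves $\Gamma$
unchanged. By (\ref{impulse}), the divergent field contributes
$O(v_0^{-(2l+2)})$ to $I$. The bounded components of the tail derive from
perturbation functions that are of the same order near the horizon
\cite{burko98}. Hence $W=O(v_0^{-(2l+2)})$ for given $S$, $k$ and $\cE_0$,
and $W=O(v_0^{-(4l+4)})$ if $\cE_0=0$. (In these rates, as in \cite{bo}, we
leave out the static Coulomb field of the hole, which is absent in Kerr. It
is bounded, so it does not affect finiteness.)

The bound is sharp to leading order. Consider test dust, initially at rest
in flat spacetime, that is hit by a plane wave of fixed polarization and
sign. The exact motion has $\gamma-U_z=1$ and $U_\perp=q_i\int E\,d\tau$,
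so that $\gamma-1=U_\perp^2/2$ and $W=\frac12SI^2$. Equation (\ref{work})
gives $\frac12SI^2[1+O(k^2I^2)]$. The same example absorbs infinite energy
if $I=\infty$. Thus, for $|E|\propto|\tau|^{-1}L^{-p}$, all objects in our
class absorb a finite energy if and only if $p>1$. The incident energy is
infinite for every $p$.

We next allow the metric itself to be singular at $s=0$. In double null
co-ordinates, let the line element be
\[
-4\Omega^2\,du\,ds+g_{AB}(dx^A-b^Ads)(dx^B-b^Bds),
\]
with coefficients smooth for $s<0$. We assume that $\Omega^{\pm1}$, $b^A$,
$g_{AB}$ and its inverse $g^{AB}$ are bounded, together with their first
two derivatives in $x^i=(u,x^A)$. We also assume that
$\sup_{x}|\partial_sg_{AB}|$ is integrable in $s$. These hypotheses express
the weak null character of the singularities in \cite{ori,luk}.

The condition $X\cdot X=-1$ is the Hamilton-Jacobi equation
\[
\partial_st=\Omega^2\,\frac{1+g^{AB}\partial_At\,\partial_Bt}{\partial_ut}
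-b^A\partial_At .
\]
We solve it with $t=u$ at $s=s_0$. Neither its characteristic system nor
the linearization of that system contains an $s$-derivative of the metric,
so both have bounded coefficients while $\partial_it$ stays near its
initial value. For small $|s_0|$ the solution therefore exists up to $s=0$,
with $\partial_ut\ge\frac12$ and with $\partial_it$ and
$\partial_i\partial_jt$ bounded. It follows that
\[
K_{ij}=-\nabla_i\nabla_jt=\tfrac12\dot s\,\partial_sg_{ij}
+\mbox{bounded terms}.
\]
These components determine $K$, because $K(X,\cdot)=0$. Moreover $g_{uj}=0$
and $n\propto\partial_u$. Thus $K$ is the sum of a bounded tensor
orthogonal to $X$ and a transverse tensor $\chi$, where
$\|\chi\|\le\dot s\,\lambda_\chi(s)$ with $\lambda_\chi$ continuous and
integrable.

Suppose that for some constant $C_0\ge2$
\begin{equation}
|T'^{\mu\nu}\chi_{\mu\nu}|\le C_0\|\chi\|\,T'(X,n).
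\label{stress}
\end{equation}
The second form of (\ref{kin}) then gives
$|T^{\mu\nu}\chi_{\mu\nu}|\le C_0\|\chi\|Z_n$. This term is compensated if
we multiply $w$ by $\exp(-C_0\int_{s_0}^s\lambda_\chi\,ds')$, and the rest
of the proof is unchanged. \emph{Hence, under} (ii), (iii) \emph{and}
(\ref{stress}), \emph{the bounds} (\ref{energy}) \emph{and} (\ref{work})
\emph{hold up to the weak null singularity, with $\Gamma$ increased by
$C_0\int_{s_0}^0\lambda_\chi\,ds$.}

Condition (\ref{stress}) may be checked separately for each part of $T'$.
Consider a medium with four-velocity $U$, internal energy density $\varrho$
and principal stresses of magnitude at most $(1-\delta)\varrho$, where
$\delta>0$. For a transverse unit vector $\epsilon$ we have
\[
|T'(\epsilon,\epsilon)|\le\varrho(1+2U_\perp^2)\le4\varrho\gamma y,\qquad
T'(X,n)\ge\delta\varrho\gamma y ,
\]
so (\ref{stress}) holds with $C_0=4/\delta$ for every $\chi$. For the
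object's own Maxwell field, the transverse trace of the stress is
$T'(n,X-\nu)$, which lies between $0$ and $2T'(X,n)$. This part therefore
satisfies (\ref{stress}) when $\chi$ is a pure trace, as it is for
spherical mass inflation. It need not do so when the shear diverges. In
that case the result holds if $F$ is taken to be the total Maxwell field,
with (ii) assumed for it, and no Maxwell part is included in $T'$.

We turn to quantum matter. As in \cite{bo}, we now neglect curvature on the
scale of the object. A plane wave $E(\tau)$ acts for $\tau_0<\tau<0$, and
$I=\int_{\tau_0}^0|E|\,d\tau$ is finite. Let $H$ be the Hamiltonian of the
isolated object, assumed bounded below. Let $\cQ$ be the space of vectors
of finite mean energy, with
$\|\psi\|_\cQ^2=\langle\psi,(H-\inf H+1)\psi\rangle$. A sudden electric
impulse $a$ is represented by the unitary operator
$G(a)=\exp(i\,a\cdot\sum_je_jx_j)$. In the velocity gauge the Schr\"odinger
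equation reads
\begin{equation}
i\,\partial_\tau\psi=H\big(a(\tau)\big)\psi,\qquad
H(a)=G(a)^\dagger HG(a),\qquad a(\tau)=\int_{\tau_0}^\tau E\,d\tau' .
\label{schr}
\end{equation}
The energy of the object is the mean of $H$ in the vector $G(a)\psi$.

We allow any initial density matrix $\rho_0$ of finite energy, and write
$\rho(\tau)$ for the corresponding mixture of the vectors $G(a)\psi$. Let
$\cE_*$ be the infimum of the energy over all unitary transforms of
$\rho_0$, and put
\[
\cE(\tau)={\rm tr}\,\rho(\tau)H-\cE_*,\qquad \cE_0=\cE(\tau_0).
\]
Ground states and Gibbs states are passive \cite{pw}, which means that
$\cE_0=0$. For them $\cE(\tau)$ is exactly the absorbed energy.

Our only assumption on $H$ is that $G(a)$ preserves $\cQ$ and that, as
quadratic forms on $\cQ$,
\begin{equation}
H(a)=H+a\cdot\hat J+\tfrac12|a|^2\hat S,\qquad
0\le\hat S\le S_*+\tfrac12k_*^2(H-\cE_*),
\label{hyp}
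\end{equation}
with constants $S_*>0$ and $k_*\ge0$. There are two main examples.

The first is non-relativistic matter in the dipole approximation. It may
contain any number of electrons and nuclei. They may interact through any
potential that depends on positions and spins, provided that its negative
part has relative form bound less than one with respect to the kinetic
energy. Coulomb forces and confining walls are included. Since $G(a)$
shifts $p_j$ by $e_ja$, we have $\hat J=\sum_je_jp_j/m_j$ and $\hat S=S$.
Thus $S_*=S$ and $k_*=0$.

The second example dispenses with the dipole approximation, which is
doubtful at the wavelengths present in the blue sheet. We use the front
form of dynamics \cite{front}, in which states are specified on the wave
fronts $\tau=t-z={\rm const}$. The field is uniform on each front, so the
coupling (\ref{schr}), with transverse $a$, is exact. In terms of
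$\eta=p^0-p^z>0$, the relativistic energy of a particle is
$p^0=(\eta^2+m^2+p_\perp^2)/2\eta$. We take
\[
H=H_{\rm kin}+V,\qquad H_{\rm kin}=\sum_j(p_j^0-m_j),
\]
where $V$ is any interaction that commutes with the transverse positions
and satisfies
\[
-(1-\beta)H_{\rm kin}-b\le V\le{\rm const}\,(H_{\rm kin}+1)
\]
for some $b$ and some $\beta>0$. Then $H_{\rm kin}\le(H+b)/\beta$. Here
$\hat S=\sum_je_j^2/\eta_j$, and the inequality $p^0\ge m^2/2\eta$ gives
$\hat S\le2S+2k^2H_{\rm kin}$. Hence (\ref{hyp}) holds with
$S_*=2S+2k^2(\cE_*+b)/\beta$ and $k_*^2=4k^2/\beta$.

Our second result has the same form as the first. \emph{Under}
(\ref{hyp}), \emph{equation} (\ref{schr}) \emph{defines a unitary evolution
up to and including $\tau=0$. If
$\cE_0=(S_*/k_*^2)(\cosh\theta_0-1)$, then}
\begin{equation}
\cE(\tau)\le\frac{S_*}{k_*^2}\,\big[\cosh(\theta_0+k_*I)-1\big].
\label{quantum}
\end{equation}
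\emph{For non-relativistic matter the limit $k_*\to0$ gives}
\begin{equation}
\sqrt{\cE(\tau)}\le\sqrt{\cE_0}+\sqrt{S/2}\;I .
\label{nr}
\end{equation}

The proof adapts the boost argument behind Bloch's theorem on ground-state
currents \cite{bohm}. For a single sudden impulse, the relation between the
absorbed energy and the sum rule for $S$ is known \cite{ow}. Here we have
to control a pulse of arbitrary shape. Let $\rho$ be any unitary transform
of $\rho_0$ with finite energy $\cE_*+\cE$, and let $\epsilon$ be a unit
vector. For every real $\alpha$, the state
$G(\alpha\epsilon)\rho\,G(\alpha\epsilon)^\dagger$ is another such
transform. By the definition of $\cE_*$,
\[
\cE+\alpha\langle\epsilon\cdot\hat J\rangle
+\tfrac12\alpha^2\langle\hat S\rangle\ge0 .
\]
The discriminant of this polynomial cannot be positive, so
\begin{equation}
\langle\epsilon\cdot\hat J\rangle^2\le2\langle\hat S\rangle\,\cE
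\le\cE\,(2S_*+k_*^2\cE).
\label{qkey}
\end{equation}
This is the quantum counterpart of (\ref{key}).

Suppose first that $a(\tau)$ is a step function. Between the steps $\rho$
evolves with $H$, and $\cE$ is constant. Each step applies an operator
$G(\alpha\epsilon)$. As $\alpha$ is raised from zero,
$d\cE/d\alpha=\langle\epsilon\cdot\hat J\rangle$, and (\ref{qkey}) applies
at every intermediate value. With $\cE=(S_*/k_*^2)(\cosh\theta-1)$, this
says that $|d\theta/d\alpha|\le k_*$. Summing over the steps gives
(\ref{quantum}), with $I$ replaced by the total variation of $a$.

In general $a(\tau)$ is continuous on $[\tau_0,0]$. Sampling it on finer
and finer partitions gives step functions $a_n$ that converge uniformly to
$a$ and have total variation at most $I$. Let $\psi_n$ be the corresponding
solutions, with a common initial vector in $\cQ$. By (\ref{hyp}) and
$H(\pm\epsilon)\ge\inf H$, both $\hat S$ and $\hat J$ are bounded forms on
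$\cQ$. Hence $G(a)$ is bounded on $\cQ$, uniformly for $|a|\le I$. The
bound just proved applies also to a pure state, with $\cE_*$ lowered to
$\inf H$. It shows that the $\psi_n(\tau)$ are uniformly bounded in $\cQ$.
Consequently
\[
\partial_\tau\|\psi_n-\psi_m\|^2\le
2\big|\langle\psi_n,[H(a_n)-H(a_m)]\psi_m\rangle\big|
\le{\rm const}\,\sup|a_n-a_m| .
\]
Thus $\psi_n$ converges, uniformly on $[\tau_0,0]$, to a solution of
(\ref{schr}) that is bounded in $\cQ$. The same estimate shows that such a
solution is unique. The argument also applies backwards in time, so the
limiting evolution is unitary. Finally, the mean of $H$ is lower
semicontinuous under norm convergence. By Fatou's lemma the same is true
for mixtures, so (\ref{quantum}) passes to the limit.

For the blue sheet, the bound (\ref{nr}) is asymptotically an equality.
\emph{Let a non-relativistic object in a passive state be exposed to the
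field} (\ref{field}) \emph{from a fixed time $\tau_0$ on. Then, as
$v_0\to\infty$,}
\begin{equation}
\cE(0)=\frac{C'^2}{2(2l+2)^2\kappa_-^2}\,
\Big(\sum_j\frac{e_j^2}{m_j}\Big)\,L_0^{-(4l+4)}
\Big[1+O\Big(\frac{\ln L_0}{L_0}\Big)\Big],
\label{universal}
\end{equation}
\emph{where $L_0=L(\tau_0)=\frac12\kappa_-|u_0|+O(1)$. The interactions and
the temperature enter only the error term.}

The leading term is $\frac12SI^2$, so by (\ref{nr}) only a lower bound is
needed. Let $\epsilon$ be the direction of $E$, and put
$\tau_1=\tau_0L_0^{-(8l+8)}$. By (\ref{impulse}), the part $I_1$ of $I$
that is accumulated before $\tau_1$ satisfies $I_1/I=O(\ln L_0/L_0)$, while
$|\tau_1|^{1/2}=O(I^2)$. Equations (\ref{nr}) and (\ref{qkey}) give
$|\langle\epsilon\cdot\hat J\rangle|\le SI_1$ at $\tau_1$.

The mean current in the vector $G(a)\psi$ is
$\langle\psi,\hat J\psi\rangle+Sa$. Between $\tau_1$ and $0$ the second
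term changes by $S(I-I_1)\epsilon$. To estimate the first, note that $\psi$
is bounded in $\cQ$ and, by (\ref{schr}), $\partial_\tau\psi$ is bounded in
the dual of $\cQ$. Hence $\|\psi(0)-\psi(\tau_1)\|^2=O(|\tau_1|)$. Since
$\hat J$ is linear in the momenta,
$\|\hat J\psi\|\le{\rm const}\,\|\psi\|_\cQ$. The first term therefore
changes by at most ${\rm const}\,|\tau_1|^{1/2}\|\psi(\tau_0)\|_\cQ^2$.
Averaging over $\rho_0$, we find that at the Cauchy horizon
\[
\langle\epsilon\cdot\hat J\rangle\ge S(I-2I_1)-O(I^2).
\]
By (\ref{qkey}), $\cE(0)\ge\langle\epsilon\cdot\hat J\rangle^2/2S$, and
(\ref{universal}) follows.

For two opposite charges with reduced mass $\mu$ one has $S=e^2/\mu$, and
(\ref{universal}) becomes the classical result of Burko and Ori. Their
two-level result, in the dipole approximation, is the one-electron value of
(\ref{universal}) multiplied by the oscillator strength of the transition.

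We have shown that the finiteness of the absorbed energy depends neither on
linear response nor on a choice of internal forces. It follows from the
inertia of the charge carriers and the positivity of energy. These limit
the transverse current, through (\ref{key}) or (\ref{qkey}), so that the
work is governed by $\int|E|\,d\tau$ rather than by $\int E^2d\tau$. In
particular, none of the objects considered here can act as a perfect
absorber of the blue sheet.

The bounds concern total or mean energies. They do not exclude a local
concentration of energy, and in this respect they are weaker than the
pointwise results \cite{song,ssw,mancheva} for particular neutral media.
The classical bound applies to any solution that exists for $s<0$; we have
not proved existence. The asymptotics (\ref{field}) and their Kerr
counterpart are taken from perturbation theory. When the shear diverges,
assumption (ii) for the object's own field remains to be derived.

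Finally, the electromagnetic field has been treated classically, and point
charges with radiation reaction fall outside (iii). Pair production is not
covered. Its cross section does not decrease at high frequency, so we do
not expect the energy it extracts to be bounded in terms of $I$ alone.
Undamped irradiation, such as the cosmic background considered in
\cite{burko97}, has $I=\infty$ and also requires a separate treatment.

\end{document}
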